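# A short proof of the multivariate Kusuoka limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bank, Dolinsky and Perkkiö proved that superreplication prices in He's multi-asset tree, with proportional transaction costs of order $n^{-1/2}$, converge to a $G$-expectation. We give a short proof of their full theorem from textbook facts. For the lower bound we construct only constant-volatility price systems that begin and end at the market price. A finite backward induction then replaces the approximation of general stochastic volatility models. One elementary covariance estimate identifies the limit of these systems and also gives the upper bound.

## 1. The theorem and what is new

Vectors are columns. Products, quotients, exponentials, logarithms and inequalities of vectors are coordinatewise. We write $x\cdot y$ for the scalar product and $x^{\otimes2}=xx^\top$. The space $\mathcal C=C([0,1];\mathbb R^d)$ carries the supremum norm. For a sequence $(x_k)_{k=0}^n$, let $\Delta x_k=x_k-x_{k-1}$, and let $\widehat x$ be the piecewise linear path with $\widehat x(k/n)=x_k$.

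**The market.** Let $\Xi=\{v_1,\dots,v_{d+1}\}\subset\mathbb R^d$ be the vertices of a regular simplex, with

$$v\cdot v=d,\qquad u\cdot v=-1\ \ (u\ne v),\qquad \sum_v v=0,\qquad \sum_v v^{\otimes2}=(d+1)I .$$

Let $\xi_1,\dots,\xi_n$ be the coordinates on $\Xi^n$, with filtration $(\mathcal F_k)$ and uniform law $P$. Fix an invertible matrix $\sigma$, initial prices $S_0\in(0,\infty)^d$ and costs $\kappa^\pm\in[0,\infty)^d$. Put $h=n^{-1/2}$. The prices in He's model [7], and the ask and bid prices, are

$$S_k=S_0\prod_{j\le k}(1+h\sigma\xi_j),\qquad S_k^\pm=(1\pm h\kappa^\pm)S_k .$$

The superreplication price $V_n(F)$ of $F:\mathcal C\to\mathbb R$ is the infimum of those $x$ for which some adapted $\mathbb R^d$-valued holdings $\gamma_k$, with $\gamma_{-1}=\gamma_n=0$, satisfy

$$x+\sum_{k=0}^n\big((\Delta\gamma_k)^-\cdot S_k^- -(\Delta\gamma_k)^+\cdot S_k^+\big)\ge F(\widehat S)\quad\text{on }\Xi^n .$$

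**The limit.** Define the compact sets

$$\mathcal B=\Big\{\sum_{j=1}^{d+1}v_jw_j^\top:\ 0\le w_j\le\frac{\kappa^++\kappa^-}{d+1}\Big\},\qquad \Gamma=\{\sigma\sigma^\top+\sigma\beta+\beta^\top\sigma^\top:\beta\in\mathcal B\}.$$

Let $\mathcal Q$ be the set of laws on $\mathcal C$ of continuous martingales $X$ with $X_0=0$ whose bracket $\langle X\rangle$ has a density with values in $\Gamma$. Write $L(X)=X-\frac12\operatorname{diag}\langle X\rangle$, where $\operatorname{diag}$ is the vector of diagonal entries.

**Assumption (A).** For every $\beta\in\mathcal B$, the matrix $\sigma^\top+\beta$ is invertible and $u^\top\beta(\sigma^\top+\beta)^{-1}v>-1$ for all $u,v\in\Xi$.

**Theorem** (Bank–Dolinsky–Perkkiö [3]). *Assume (A). Let $F:\mathcal C\to\mathbb R$ be continuous with $|F(y)|\le C(1+\|y\|^p)$ for some $C,p\ge0$. Then*

$$\lim_{n\to\infty}V_n(F)=\sup_{Q\in\mathcal Q}E_Q\,F\big(S_0e^{L(X)}\big).$$

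### Previous work

Kusuoka [10] proved the one-asset theorem by duality and weak convergence. His method was extended to other frictions for one asset in [1, 2, 5], among others. The only proof of the multivariate theorem that I know is the one in [3].

Its upper bound uses Kusuoka's moment estimates and the Duffie–Protter theorems on weak convergence of stochastic integrals [6]. Its lower bound has four stages:

1. It invokes the density theorem of Dolinsky, Nutz and Soner [4], which rests on regularization, randomization and Hahn–Banach.
2. It converts the resulting volatilities to continuous, uniformly nondegenerate feedback form.
3. It builds discrete feedback price systems using two measurable selections.
4. It identifies the limit law of those systems.

### What is new

The contribution is the proof, which simplifies both halves.

* **Lower bound.** All four stages are removed. We use blocks with deterministic volatility whose shadow price equals the market price at both ends. Such blocks can be concatenated by any adapted rule. So it suffices to compare the *values* of two finite dynamic programs, and no feedback rule has to be continuous or to converge.
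* **Upper bound.** Squaring the one-step return gives the covariance constraint already on the tree, with error $O(n^{-1/2})$ (Lemma 3). No limit theorem for stochastic integrals is needed.

I keep the dual framework of [10]. From [3] I take shadow prices that depend on the last shock, ramps of $\sqrt n$ steps, and the grouping of steps by vertex. The squaring identity is a one-step form of the summation by parts used there. Backward induction over piecewise constant controls is classical [12], as is its stability under continuous convergence [11]. No result of these papers is assumed.

We use linear programming duality, the Azuma–Hoeffding and Doob inequalities, Kolmogorov's tightness criterion, the theorems of Prokhorov and Skorokhod, and Lévy's characterization of Brownian motion. We also use three standard facts of Itô calculus.

* **(I1)** A continuous martingale with $X_0=0$ and $d\langle X\rangle=\rho\rho^\top dt$, with $\rho$ progressive, equals $\int\rho\,dW$ for a Brownian motion $W$ on an extension of the filtered space [8, Theorem 18.12].
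* **(I2)** A bounded progressive process is an $L^2(dt\otimes dQ)$ limit of adapted step processes on deterministic partitions [9, Lemma 3.2.4].
* **(I3)** For each $\lambda$, $Ee^{\lambda\|X\|}$ is uniformly bounded over continuous martingales with $X_0=0$ whose brackets are bounded by a common constant. This is Doob's inequality for exponential martingales.

## 2. Preliminaries

Let $K=\prod_i[-\kappa_i^-,\kappa_i^+]$. Throughout, $n$ is so large that $1+h\sigma v\ge\frac12$ and $1+h\alpha\ge\frac12$ for all $v\in\Xi$ and $\alpha\in K$. The constants in $O(\cdot)$ are deterministic and depend only on $d,\sigma,\kappa^\pm$.

### Profiles

A *profile* is a map $a:\Xi\to K$. Define

$$q(v,\alpha)=(\sigma v+\alpha)^{\otimes2}-\alpha^{\otimes2},\qquad c(a)=\frac1{d+1}\sum_v q(v,a(v)).$$

Note that $q$ is affine in $\alpha$. The substitution $a(v_j)=(d+1)w_j-\kappa^-$ shows that $\beta=\frac1{d+1}\sum_v v\,a(v)^\top$ ranges over $\mathcal B$ as $a$ ranges over the profiles. Expanding the square gives $c(a)=\sigma\sigma^\top+\sigma\beta+\beta^\top\sigma^\top$. Hence

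$$\Gamma=\{c(a):a\text{ a profile}\}.$$

We will repeatedly use

$$1+u\cdot v=(d+1)\mathbf 1_{\{u=v\}}\qquad(u,v\in\Xi).\tag{1}$$

It gives $a(u)=\beta^\top u+\frac1{d+1}\sum_va(v)$. It also shows that the unique real weights on $\Xi$ with sum $1$ and barycentre $\mu$ are $\pi(v)=(1+v\cdot\mu)/(d+1)$. In terms of $\mu$, the square linear system

$$\sum_v\pi(v)=1,\qquad\sum_v\pi(v)\big(\sigma v+a(v)\big)=a(u)\tag{2}$$

therefore reads $(\sigma+\beta^\top)\mu=\beta^\top u$. So (A) says: *for every profile $a$ and every $u\in\Xi$, the system (2) is nonsingular and its solution is strictly positive.*

### Duality

A *price system* is a probability $Q$ on $\Xi^n$ together with an adapted $K$-valued process $A$ such that the shadow price $M_k=S_k(1+hA_k)$ is a $Q$-martingale. After division by $S_{k-1}$, this condition becomes

$$E_Q\big[\sigma\xi_k+A_k+h(\sigma\xi_k)A_k\,\big|\,\mathcal F_{k-1}\big]=A_{k-1}.\tag{3}$$

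The next lemma is well known.

**Lemma 1.** *$V_n(F)=\max E_QF(\widehat S)$, where the maximum is over all price systems.*

*Proof.* Let $\varphi_k^+,\varphi_k^-\ge0$ be adapted purchases and sales. Netting simultaneous purchases and sales can only increase wealth. So $V_n(F)$ is the value of the finite linear program that minimizes $x$ subject to

$$x+\sum_{k=0}^n(\varphi_k^-\cdot S_k^--\varphi_k^+\cdot S_k^+)\ge F(\widehat S),\qquad\sum_{k=0}^n(\varphi_k^+-\varphi_k^-)=0$$

at every $\omega\in\Xi^n$. Give these constraints multipliers $Q(\omega)\ge0$ and $z(\omega)\in\mathbb R^d$, viewed as measures. The dual program maximizes $E_QF(\widehat S)$ subject to $Q(\Xi^n)=1$ and

$$Q(G)S_k^-\le z(G)\le Q(G)S_k^+\quad\text{on each atom $G$ of each }\mathcal F_k .$$

Its feasible points correspond to price systems through $z(G)=Q(G)M_k(G)$, with $M_k=S_k$ on null atoms. Indeed, additivity of $z$ is the martingale property of $M$. Both programs are feasible: take $x$ large with no trading, and $(Q,M)=(P,S)$. Hence their values agree and are attained. ∎

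### Passing to the limit

For random paths, write $Z_n\Rrightarrow Z$ if $Z_n\to Z$ in law on $\mathcal C$ and $\sup_nEe^{\lambda\|Z_n\|}<\infty$ for every $\lambda$.

For Borel functions on $\mathcal C$, write $g_n\rightsquigarrow g$ if $g_n(y_n)\to g(y)$ whenever $y_n\to y$, and $|g_n(y)|\le C'e^{p\|y\|}$ with $C'$ independent of $n$ and $y$.

**Lemma 2.** *If $g_n\rightsquigarrow g$ and $Z_n\Rrightarrow Z$, then $Eg_n(\cdot+Z_n)\rightsquigarrow Eg(\cdot+Z)$.*

*Proof.* By Skorokhod's theorem we may assume $Z_n\to Z$ almost surely. If $y_n\to y$, then $g_n(y_n+Z_n)\to g(y+Z)$ almost surely. This sequence is bounded in $L^2$, so the expectations converge. Finally, $|Eg_n(y+Z_n)|\le C'e^{p\|y\|}Ee^{p\|Z_n\|}$. ∎

We work with the log-price $Y_k=\log(S_k/S_0)$. Put $f(y)=F(S_0e^y)$, and let $f_n(y)$ be the value of $F$ at the linear interpolation of $(S_0e^{y(k/n)})_{k=0}^n$. The continuity and growth of $F$ give

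$$F(\widehat S)=f_n(\widehat Y),\qquad f_n\rightsquigarrow f .$$

## 3. The covariance estimate and the upper bound

This section does not use (A). For a price system, define the martingale of shadow returns and its quadratic variation by

$$N_k=\sum_{j=1}^k\frac{\Delta M_j}{M_{j-1}},\qquad[N]_k=\sum_{j=1}^k(\Delta N_j)^{\otimes2}.$$

Since $1+\Delta N_k=(1+h\sigma\xi_k)(1+hA_k)/(1+hA_{k-1})$,

$$\Delta N_k+hA_{k-1}=h(\sigma\xi_k+A_k)+O(h^2).\tag{4}$$

In particular $\Delta N_k=O(h)$. Also $Y_k=\sum_{j\le k}\log(1+\Delta N_j)+O(h)$, so Taylor's formula and $nh^3=h$ give

$$Y_k=N_k-\tfrac12\operatorname{diag}[N]_k+O(h).\tag{5}$$

**Lemma 3.** *For every price system and all $0\le j<l\le n$, there is a random profile $\bar a$ with*

$$\Big\|[N]_l-[N]_j-\frac{l-j}n\,c(\bar a)\Big\|_{L^2(Q)}=O(h).$$

*If $A_k=a(\xi_k)$ for a fixed profile $a$ and all $j<k\le l$, one can take $\bar a=a$.*

*Proof.* Squaring (4) gives

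$$(\Delta N_k)^{\otimes2}=h^2q(\xi_k,A_k)+h^2\big(A_k^{\otimes2}-A_{k-1}^{\otimes2}\big)-h\big(A_{k-1}\Delta N_k^\top+\Delta N_kA_{k-1}^\top\big)+O(h^3).$$

Sum over $j<k\le l$. The second term telescopes. The third is a martingale difference of size $O(h^2)$, so its sum is $O(h)$ in $L^2$. The remainders also sum to $O(h)$.

For the first term, let $n_v$ be the number of $k\in(j,l]$ with $\xi_k=v$. Let $\bar a(v)\in K$ be the average of $A_k$ over these $k$, or any point of $K$ if $n_v=0$. Since $q$ is affine in its second argument,

$$h^2\sum_kq(\xi_k,A_k)=\sum_vh^2n_v\,q(v,\bar a(v)).$$

By (1), $(d+1)n_v=l-j+v\cdot\sum_k\xi_k$. Summing (4) gives $h\sigma\sum_k\xi_k=N_l-N_j+O(1)$, which is bounded in $L^2$. As $\sigma$ is invertible, $h^2n_v$ differs from $\frac{l-j}{n(d+1)}$ by $O(h)$ in $L^2$. ∎

**Lemma 4.** *Take a price system for each large $n$. Every subsequence has a further subsequence along which $\widehat Y\Rrightarrow L(X)$, for a martingale $X$ with law in $\mathcal Q$.*

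*Suppose in addition that, for some $s<t$ and some profile $a$, we have $A_k=a(\xi_k)$ whenever $n$ is large and $ns<k\le nt$. Then $\langle X\rangle_t-\langle X\rangle_s=(t-s)c(a)$ almost surely.*

*Proof.* Since $\Delta N_k=O(h)$, the Azuma–Hoeffding and Doob inequalities give

$$E|\widehat N_t-\widehat N_s|^4=O(|t-s|^2),\qquad\sup_nEe^{\lambda\|\widehat N\|}<\infty\quad\text{for all }\lambda.$$

The paths $\widehat{[N]}$ start at $0$ and are uniformly Lipschitz. So $(\widehat N,\widehat{[N]})$ is tight. Let $(X,\Lambda)$ be a subsequential limit in law.

Both $N$ and $N^{\otimes2}-[N]$ are martingales. A bounded continuous function of $(\widehat N,\widehat{[N]})|_{[0,s]}$ is $\mathcal F_{\lceil ns\rceil}$-measurable, and so is orthogonal to their increments from $\lceil ns\rceil$ to $\lceil nt\rceil$. By uniform integrability these relations pass to the limit. Thus $X$ and $X^{\otimes2}-\Lambda$ are martingales in the filtration of $(X,\Lambda)$. As $\Lambda$ is Lipschitz, $\Lambda=\langle X\rangle$. Now (5) gives $\widehat Y\Rrightarrow L(X)$.

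Apply Lemma 3 with $j=\lfloor ns\rfloor$ and $l=\lfloor nt\rfloor$. Since $\Gamma$ is closed, $\Lambda_t-\Lambda_s\in(t-s)\Gamma$ almost surely. This holds simultaneously for all rational $s<t$, and then for all $s<t$ by continuity. So the derivative of $\Lambda$ lies in $\Gamma$ wherever it exists, and the law of $X$ is in $\mathcal Q$. The last assertion follows from the last assertion of Lemma 3. ∎

**Proof of the upper bound.** Choose maximizers in Lemma 1 and a subsequence realizing $\limsup_nV_n(F)$. Along a further subsequence, Lemmas 4 and 2 give

$$V_n(F)=Ef_n(\widehat Y)\longrightarrow Ef(L(X))\le\sup_{Q\in\mathcal Q}E_Qf(L(X)).\qquad∎$$

## 4. The lower bound

### Step 1. Constant-volatility blocks

Fix a profile $a$ and an interval $J=[s,t]\subset[0,1]$ with $s<t$. With $j=\lfloor ns\rfloor$ and $l=\lfloor nt\rfloor$, set

$$\theta_k=\big(\min\{1,\ h(k-j),\ h(l-k)\}\big)^+,\qquad A_0=0,\qquad A_k=\theta_ka(\xi_k).$$

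Since $K$ is convex and contains $0$, $\theta a$ is a profile for every $\theta\in[0,1]$. Condition (3) asks that the conditional law $\pi$ of $\xi_k$ solve

$$\sum_v\pi(v)=1,\qquad\sum_v\pi(v)\big(\sigma v+\theta_ka(v)+h\theta_k(\sigma v)a(v)\big)=A_{k-1}.\tag{6}$$

Here $A_{k-1}=\theta_{k-1}a(u)$ for some $u\in\Xi$, and $|\theta_k-\theta_{k-1}|\le h$. So (6) is an $O(h)$ perturbation of (2) for the profile $\theta_ka$. By (A), the systems (2) form a compact family of nonsingular systems with strictly positive solutions. Hence, for large $n$, every system (6) has a unique solution, and it is positive. These transition probabilities define a price system.

Call its steps $j+1,\dots,l$ the *block* $(J,a)$. The transitions depend on the past only through $A_{k-1}$, and

$$A_j=A_l=0.\tag{7}$$

Thus the block does not depend on what precedes it, and any block starting at $t$ can follow it.

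Let $Z_n^{J,a}\in\mathcal C$ be the block's contribution to the log-price, that is, the interpolation of $(Y_{(k\vee j)\wedge l}-Y_j)_{k=0}^n$.

If $s<s'<t'<t$ and $n$ is large, then $\theta_k=1$ for $ns'<k\le nt'$. By Lemma 4 and continuity of the bracket, every subsequential limit $X$ has $d\langle X\rangle_r=c(a)\,dr$ on $J$. In particular, $c(a)$ is positive semidefinite. Lévy's characterization determines the law of the increments of $X$ on $J$. So the whole sequence converges:

$$Z_n^{J,a}\Rrightarrow Z^{J,a}:=L\Big(\int_0^\cdot\mathbf 1_J\,c(a)^{1/2}\,dW\Big),\tag{8}$$

where $W$ is a standard Brownian motion.

### Step 2. Step integrands

Fix $Q\in\mathcal Q$. We must show that $\liminf_nV_n(F)\ge E_Qf(L(X))$.

By (I1), $X=\int\rho\,dW$ with $\rho=(d\langle X\rangle/dt)^{1/2}$, where $W$ is a Brownian motion for some filtration $(\mathcal G_t)$. This filtration may be larger than that of $W$.

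Given $\varepsilon>0$, choose a finite set $D$ of profiles such that the matrices $c(a)^{1/2}$, $a\in D$, are $\varepsilon$-dense in the compact set $\{c^{1/2}:c\in\Gamma\}$. By (I2), choose an adapted step process within $\varepsilon$ of $\rho$ in $L^2$. Round its values to the nearest of these matrices, breaking ties in a fixed order. The result $\rho^\varepsilon$ is within $3\varepsilon$ of $\rho$ in $L^2$, and is bounded uniformly in $\varepsilon$.

By Doob's inequality and (I3), $L(\int\rho^\varepsilon dW)\Rrightarrow L(X)$ as $\varepsilon\to0$. By Lemma 2, the expectations of $f$ converge. It therefore suffices to prove

$$Ef\Big(\sum_{i=1}^mZ^{J_i,\alpha_i}\Big)\le\liminf_nV_n(F).\tag{9}$$

Here $0=t_0<\dots<t_m=1$ and $J_i=[t_{i-1},t_i]$, each $\alpha_i$ is a $\mathcal G_{t_{i-1}}$-measurable element of a finite set $D$ of profiles, and all the $Z^{J_i,a}$ are built from $W$.

### Step 3. Backward induction

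Define functions on $\mathcal C$ by $g^m=f$, $g_n^m=f_n$ and

$$g^{i-1}(y)=\max_{a\in D}E\,g^i\big(y+Z^{J_i,a}\big),\qquad g_n^{i-1}(y)=\max_{a\in D}E\,g_n^i\big(y+Z_n^{J_i,a}\big).$$

We claim that

$$Ef\Big(\sum_{i=1}^mZ^{J_i,\alpha_i}\Big)\ \le\ g^0(0)\ =\ \lim_ng_n^0(0)\ \le\ \liminf_nV_n(F).$$

*The first inequality.* Put $U_i=\sum_{r\le i}Z^{J_r,\alpha_r}$, with $U_0=0$. The whole path $U_{i-1}$ and the profile $\alpha_i$ are $\mathcal G_{t_{i-1}}$-measurable. Each $Z^{J_i,a}$ is independent of $\mathcal G_{t_{i-1}}$. Hence

$$E\big[g^i(U_i)\,\big|\,\mathcal G_{t_{i-1}}\big]\le g^{i-1}(U_{i-1}).$$

Take expectations and iterate.

*The equality.* Finite maxima preserve $\rightsquigarrow$. So, by (8) and Lemma 2, $g_n^i\rightsquigarrow g^i$ implies $g_n^{i-1}\rightsquigarrow g^{i-1}$. Start from $f_n\rightsquigarrow f$.

*The last inequality.* Take $n$ so large that the finitely many blocks $(J_i,a)$ all exist. Build a price system on $\Xi^n$ block by block. At time $\lfloor nt_{i-1}\rfloor$, let $y$ be the interpolated log-price path so far, extended as a constant. Run the block $(J_i,a)$ for an $a\in D$ that attains the maximum defining $g_n^{i-1}(y)$.

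By (7) the blocks agree at their junctions, so (3) holds at every step. The path $\widehat Y$ is the sum of the contributions of the chosen blocks. Successive conditioning therefore gives $Ef_n(\widehat Y)=g_n^0(0)$. By Lemma 1, $g_n^0(0)\le V_n(F)$.

This proves (9), and with it the theorem. ∎

## References

1. P. Bank, Y. Dolinsky, Super-replication with fixed transaction costs, *Ann. Appl. Probab.* 29 (2019), 739–757.
2. P. Bank, Y. Dolinsky, Scaling limits for super-replication with transient price impact, *Bernoulli* 26 (2020), 2176–2201.
3. P. Bank, Y. Dolinsky, A.-P. Perkkiö, The scaling limit of superreplication prices with small transaction costs in the multivariate case, *Finance Stoch.* 21 (2017), 487–508; arXiv:1510.04537.
4. Y. Dolinsky, M. Nutz, H. M. Soner, Weak approximation of $G$-expectations, *Stochastic Process. Appl.* 122 (2012), 664–675.
5. Y. Dolinsky, H. M. Soner, Duality and convergence for binomial markets with friction, *Finance Stoch.* 17 (2013), 447–475.
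6. D. Duffie, P. Protter, From discrete- to continuous-time finance: weak convergence of the financial gain process, *Math. Finance* 2 (1992), 1–15.
7. H. He, Convergence from discrete- to continuous-time contingent claims prices, *Rev. Financ. Stud.* 3 (1990), 523–546.
8. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
9. I. Karatzas, S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
10. S. Kusuoka, Limit theorem on option replication cost with transaction costs, *Ann. Appl. Probab.* 5 (1995), 198–221.
11. H.-J. Langen, Convergence of dynamic programming models, *Math. Oper. Res.* 6 (1981), 493–512.
12. M. Nisio, On a non-linear semi-group attached to stochastic optimal control, *Publ. Res. Inst. Math. Sci.* 12 (1976), 513–537.
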